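\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\adj}{adj}

\title[Classification of locally constant potentials]{A short proof of the classification of locally constant potentials by zero-temperature measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wolf and Yang divided the potentials of a given range on a transitive subshift of finite type into finitely many convex cones according to their zero-temperature measures. We prove their theorem using only the Perron--Frobenius theorem and textbook facts about entropy. The cones are read off from the cycles of a graph. The existence of the limit and the finiteness of the set of limits, which Wolf and Yang take from Br\'emont's theorem, both follow from one determinant that is the same for all potentials.
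\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $f:X\to X$ be a transitive subshift of finite type and let $\phi:X\to\bR$ be locally constant. For each inverse temperature $t$, exactly one invariant probability measure $\mu_{t\phi}$ maximizes $h_\mu(f)+t\int\phi\,d\mu$. Cooling the system raises three questions.

\begin{question}[Ground states]
Which measures can be accumulation points of $\mu_{t\phi}$ as $t\to\infty$?
\end{question}

\begin{question}[Convergence]
Does the zero-temperature measure $\mu_{\infty,\phi}=\lim_{t\to\infty}\mu_{t\phi}$ exist in the weak$^*$ topology?
\end{question}

\begin{question}[Classification]
How does $\mu_{\infty,\phi}$ vary among the potentials that depend on a fixed number of coordinates?
\end{question}

The answer to the first question is classical. An accumulation point maximizes $\int\phi\,d\mu$, and has the largest entropy among the measures that do so; see \cite[Section 4]{Je2}. Nekhoroshev \cite{N} showed that a generic locally constant potential has a periodic limit. Br\'emont \cite{Br} answered the second question using the preparation theorem for subanalytic functions. He also proved that potentials of a fixed range have only finitely many limits. Leplaideur \cite{L} then gave a dynamical proof of convergence, and Chazottes, Gambaudo and Ugalde \cite{CGU} computed the limit by renormalization. Recently, Jenkinson and Pollicott \cite{JP} found an elementary proof of convergence on mixing shifts. For Lipschitz potentials the limit may fail to exist \cite{CH}.

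Wolf and Yang \cite{WY} answered the third question. They study the faces of a higher dimensional rotation set, using results of Ziemian \cite{Z}, Jenkinson \cite{Je1}, and Kucherenko and Wolf \cite{KW}, and they rely on Br\'emont for convergence and finiteness. Our aim is a short proof of their classification that assumes none of these results.

\subsection{Statement of the Results}
Write $LC_k(X,\bR)$ for the space of functions of the first $k$ coordinates. A point $x$ of least period $p$ is \emph{$k$-elementary} if $x,f(x),\dots,f^{p-1}(x)$ lie in $p$ different cylinders of length $k$. The invariant probability measure on its orbit is $\mu_x$. A \emph{convex cone} is a convex set that is stable under multiplication by positive numbers. The following is \cite[Theorem A]{WY}.

\begin{thmA}
Let $f:X\to X$ be a transitive subshift of finite type and $k\in\bN$. Every $\phi\in LC_k(X,\bR)$ has a zero-temperature measure. Moreover, one can split $LC_k(X,\bR)$ into disjoint convex cones $\cU_1,\dots,\cU_N$, attach to each $\cU_i$ a finite set $\cM_i$ of ergodic measures, and choose $\ell_1\le\ell_2\le N$, so that the following hold.
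\begin{enumerate}
\item[(a)] For $i\le\ell_1$ the cone $\cU_i$ is open, and $\cM_i=\{\mu_{x_i}\}$ for a $k$-elementary periodic point $x_i$. Each $\phi\in\cU_i$ has $\mu_{x_i}$ as its only maximizing measure, and $\mu_{\infty,\phi}=\mu_{x_i}$. The union $\cU_1\cup\dots\cup\cU_{\ell_1}$ is dense in $LC_k(X,\bR)$.
\item[(b)] For $\ell_1<i\le\ell_2$ the only element $\mu_i$ of $\cM_i$ is the unique measure of maximal entropy of a non-discrete transitive subshift of finite type $X_i\subset X$. Each $\phi\in\cU_i$ has $\mu_{\infty,\phi}=\mu_i$.
\item[(c)] For $i>\ell_2$ the set $\cM_i$ consists of $n_i\ge2$ measures $\mu_i^1,\dots,\mu_i^{n_i}$ of equal entropy, and each $\mu_i^j$ is the unique measure of maximal entropy of a transitive subshift of finite type $X_i^j\subset X$. Each $\phi\in\cU_i$ has
\[
\mu_{\infty,\phi}=\sum_{j=1}^{n_i}a_{j,\phi}\,\mu_i^j,\qquad a_{j,\phi}\ge0,\qquad \sum_{j=1}^{n_i}a_{j,\phi}=1,
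\]
and the coefficients $a_{j,\phi}$ take only finitely many values as $\phi$ ranges over $\cU_i$.
\end{enumerate}
\end{thmA}

We obtain the cones by recording which cycles of a finite graph maximize the mean of $\phi$. These are the cones of \cite{WY}, described without rotation sets. The real difficulty is in (c), where the coefficients must be shown to converge and to range over a finite set. For this we prove the following form of Br\'emont's theorem.

\begin{thmB}
There is a finite set $Z\subset\bR$, depending only on $X$ and $k$, such that for every $\phi\in LC_k(X,\bR)$ and every cylinder $C$ of length $k$, the number $\mu_{t\phi}(C)$ converges to an element of $Z$ as $t\to\infty$.
\end{thmB}

The closest earlier argument is that of Jenkinson and Pollicott \cite{JP}, and we follow its outline. One writes $\mu_{t\phi}(C)$ as a rational function of the leading eigenvalue of a matrix, eliminates the eigenvalue, and keeps the dominant exponential in the resulting equation. The accumulation points then form an interval inside a finite set of roots. This last device is also used for an example in \cite{BLL}.

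The difference lies in the elimination. Jenkinson and Pollicott fix the potential and obtain an equation from linear dependence over a field of quotients of exponential sums. This shows that the limit exists and is algebraic, but they do not derive the finiteness that (c) requires. We write the equation down once for all potentials, as the determinant \eqref{D}. The ordinary resultant would not do, because it can vanish identically. An extra variable repairs this, in the manner of Canny's generalised characteristic polynomial \cite{Ca}. Convergence and finiteness then come out together, with no field theory, analyticity, differentiation of the pressure or mixing assumption.

Section 2 fixes notation and recalls the formula for $\mu_{t\phi}$. Section 3 constructs the cones. Theorem B is proved in Section 4, which is independent of Section 3, and Theorem A is deduced in Section 5. The appendix computes the determinant in two examples.

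\section{Preliminaries}

\subsection{Shift maps}
Throughout, $X$ is the one-sided shift space defined by an irreducible $0$--$1$ matrix, and $f$ is the shift. The set $\cM$ of invariant Borel probability measures is weak$^*$ compact and metrizable. The entropy $h(\mu)=h_\mu(f)$ is bounded, affine and upper semi-continuous on $\cM$ \cite[Chapter 8]{Wa}. We write $\mu(\phi)=\int\phi\,d\mu$, and call $\mu\in\cM$ \emph{maximizing} for $\phi$ if $\mu(\phi)\ge\nu(\phi)$ for all $\nu\in\cM$.

\subsection{Locally constant functions}
Fix $k$. Let $V$ be the set of blocks of length $k$ that occur in $X$, and let $n=|V|$. Form a directed graph $G$ on $V$ in which each block of length $k+1$ occurring in $X$ is an edge from its first $k$ letters to its last $k$ letters. This graph is strongly connected. We identify $X$ with the space of infinite paths in $G$, and $LC_k(X,\bR)$ with $\bR^V$. The cylinders of a vertex $v$ and an edge $uv$ are denoted by $[v]$ and $[uv]$.

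A \emph{cycle} is a closed path with no repeated vertex, regarded as a subgraph. There are finitely many cycles, and they are exactly the $k$-elementary periodic orbits. We write $|c|$ for the length of a cycle $c$ and $\mu_c$ for its invariant probability measure. Thus $\mu_c(\phi)$ is the mean of $\phi$ over the vertices of $c$.

The infinite paths in a subgraph $H$ form a subshift of finite type $X_H\subset X$, specified by its allowed blocks of length $k+1$. It is transitive if $H$ is strongly connected.

\subsection{Equilibrium states and ground states}
Let $H$ be a strongly connected subgraph with at least one edge, and let $\psi\in\bR^V$. Define a matrix indexed by the vertices of $H$ by
\[
M_{uv}=e^{\psi(u)}\ \text{ if $uv$ is an edge of $H$},\qquad M_{uv}=0\ \text{ otherwise}.
\]
By the Perron--Frobenius theorem, its spectral radius $\lambda$ is a simple root of its characteristic polynomial, and has positive left and right eigenvectors $l$ and $r$. We normalize them by $l^\top r=1$.

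It is classical \cite{PT} that exactly one invariant probability measure $\mu$ on $X_H$ maximizes $h(\mu)+\mu(\psi)$. It is the ergodic Markov measure with transition probabilities $p_{uv}=M_{uv}r_v/(\lambda r_u)$ and stationary vector
\begin{equation}\label{parry}
\mu[v]=l_vr_v .
\end{equation}
Indeed, every invariant $\nu$ on $X_H$ satisfies $h(\nu)\le-\sum_{uv}\nu[uv]\log p_{uv}=\log\lambda-\nu(\psi)$, with equality precisely when $\nu$ is Markov with transition probabilities $p$.

For $H=G$ this measure is the \emph{equilibrium state} $\mu_\psi$. For $\psi=0$ it is the unique measure of maximal entropy of $X_H$, called the \emph{Parry measure} of $H$. A \emph{ground state} of $\phi$ is a weak$^*$ accumulation point of $\mu_{t\phi}$ as $t\to\infty$.

\section{Classification by maximizing cycles}

For $\phi\in\bR^V$ let $\beta(\phi)=\max_c\mu_c(\phi)$, and let $S(\phi)$ be the set of cycles that attain this maximum. For each set $S$ of cycles that arises in this way, put
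\[
\cU_S=\{\phi\in\bR^V:S(\phi)=S\},\qquad H_S=\bigcup_{c\in S}c .
\]
Every edge of $H_S$ lies on a cycle, so $H_S$ is a vertex-disjoint union of strongly connected graphs, which we call its \emph{components}. Among the Parry measures of the components, let $\cM_S$ be the set of those with the largest entropy.

Lemma \ref{max} and Proposition \ref{ground} are well known; compare \cite{Z,Je1} and \cite[Sections 2--3]{CGU}. We include their proofs.

\begin{lemma}\label{max}
Let $\phi\in\cU_S$. A measure $\nu\in\cM$ is maximizing for $\phi$ if and only if it is supported in $X_{H_S}$. In particular, every cycle contained in $H_S$ belongs to $S$.
\end{lemma}

\begin{proof}
A \emph{circulation} is a function $q\ge0$ on the edges of $G$ whose inflow equals its outflow at each vertex. Every circulation is a non-negative combination of the edge indicators $\one_c$ of cycles. To see this, follow edges with $q>0$ until a cycle $c$ closes, subtract $(\min_c q)\one_c$, and repeat with a smaller support.

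Consider the linear functional
\[
\Lambda(q)=\sum_{uv}q(uv)\bigl(\beta(\phi)-\phi(u)\bigr).
\]
We have $\Lambda(\one_c)=|c|\,(\beta(\phi)-\mu_c(\phi))\ge0$, with equality exactly for $c\in S$. Hence $\Lambda\ge0$ on circulations, and a circulation with $\Lambda(q)=0$ vanishes off $H_S$. Conversely, suppose that a circulation $q\le1$ vanishes off $H_S$. Then $q'=\sum_{c\in S}\one_c-q$ is also a circulation and $\Lambda(q)+\Lambda(q')=0$, so $\Lambda(q)=0$.

Apply this to $q(uv)=\nu[uv]$, for which $\Lambda(q)=\beta(\phi)-\nu(\phi)$. We get $\nu(\phi)\le\beta(\phi)$, with equality if and only if $\nu[uv]=0$ for all edges outside $H_S$. By invariance, this means that $\nu$ is supported in $X_{H_S}$.
\end{proof}

\begin{proposition}\label{ground}
Every ground state of $\phi\in\cU_S$ is a convex combination of the measures in $\cM_S$.
\end{proposition}

\begin{proof}
Let $\mu$ be a ground state and take $\nu\in\cM_S$, so that $\nu(\phi)=\beta(\phi)$. The definition of $\mu_{t\phi}$ gives, for $t>0$,
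\[
0\le t\bigl(\beta(\phi)-\mu_{t\phi}(\phi)\bigr)\le h(\mu_{t\phi})-h(\nu).
\]
Entropy is bounded, so $\mu(\phi)=\beta(\phi)$, and $\mu$ is supported in $X_{H_S}$ by Lemma \ref{max}. Entropy is upper semi-continuous, so $h(\mu)\ge h(\nu)$. Write $\mu$ as a convex combination of invariant measures on the components. Each has entropy at most $h(\nu)$, with equality only if it lies in $\cM_S$. Since entropy is affine, all those with positive weight lie in $\cM_S$.
\end{proof}

\begin{proposition}\label{cones}
The sets $\cU_S$ form a finite partition of $\bR^V$ into convex cones. Those with $|S|=1$ are open, and their union is dense.
\end{proposition}

\begin{proof}
The set $\cU_S$ is defined by the homogeneous linear conditions
\[
\mu_c(\phi)=\mu_{c'}(\phi)\quad(c,c'\in S),\qquad \mu_c(\phi)>\mu_{c'}(\phi)\quad(c\in S,\ c'\notin S).
\]
This proves everything except density.

Given $\phi\in\cU_S$, choose a shortest cycle $c\in S$, and let $g\in\bR^V$ be the indicator of its vertex set. For $\varepsilon>0$ and any cycle $c'$ we have $\mu_{c'}(\phi+\varepsilon g)\le\beta(\phi)+\varepsilon$. Equality holds exactly when $c'\in S$ and all vertices of $c'$ lie on $c$. If such a $c'$ had an edge $uv$ outside $c$, this edge and the arc of $c$ from $v$ to $u$ would form a shorter cycle in $H_S$. That cycle would belong to $S$ by Lemma \ref{max}, contrary to the choice of $c$. Hence $S(\phi+\varepsilon g)=\{c\}$ for all $\varepsilon>0$.
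\end{proof}

\section{The proof of Theorem B}

Since $V$ is finite, it suffices to find $Z$ for a single cylinder $[v]$. Let $w=(w_u)_{u\in V}$ be variables, and let $M$ be the matrix with $M_{uu'}=w_u$ when $uu'$ is an edge of $G$ and $M_{uu'}=0$ otherwise. Substituting $w=e^\psi$, that is $w_u=e^{\psi(u)}$, gives the matrix of Section 2.3. Put
\[
\chi(z)=\det(zI-M),\qquad \chi_v(z)=\adj(zI-M)_{vv}.
\]
These are polynomials in $z$ with coefficients in $\bZ[w]$, and $\chi'(z)$ is the trace of $\adj(zI-M)$.

For $w=e^\psi$, the product of $\adj(\lambda I-M)$ with $\lambda I-M$ is zero in either order. As $\lambda$ is simple, the adjugate is therefore a multiple of $rl^\top$, and taking traces shows that the multiple is $\chi'(\lambda)$. By \eqref{parry},
\begin{equation}\label{ratio}
\mu_\psi[v]=\frac{\chi_v(\lambda)}{\chi'(\lambda)},\qquad \chi'(\lambda)\ne0 .
\end{equation}
In particular $\mu_\psi[v]$ is continuous in $\psi$, because the spectral radius is.

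To eliminate $\lambda$, we evaluate the two polynomials at $M$ itself. With two further variables $\xi$ and $\eta$, define
\begin{equation}\label{D}
D(w,\xi,\eta)=\det\bigl(\eta I+\xi\,\chi'(M)-\chi_v(M)\bigr)=\sum_{j=0}^nD_j(w,\xi)\,\eta^j .
\end{equation}
The $D_j$ are integer polynomials that depend only on $G$ and $v$, and $D_n=1$.

\begin{lemma}\label{key}
Let $w=e^\psi$ and $m=\mu_\psi[v]$. If $D_i(w,\cdot)$ is the zero polynomial for every $i<j$, then $D_j(w,m)=0$.
\end{lemma}

\begin{proof}
Take $\xi\ne m$ and put $\eta=\chi'(\lambda)(m-\xi)\ne0$. The matrix in \eqref{D} multiplies $r$ by $\eta+\xi\chi'(\lambda)-\chi_v(\lambda)$, which is zero by \eqref{ratio}. So the determinant vanishes, and division by $\eta^j$ gives $\sum_{i\ge j}D_i(w,\xi)\eta^{i-j}=0$. Now let $\xi\to m$, so that $\eta\to0$.
\end{proof}

\begin{proof}[The proof of Theorem B]
Expand $D_j(w,\xi)=\sum_\alpha q_{j,\alpha}(\xi)\,w^\alpha$ in the monomials $w^\alpha=\prod_uw_u^{\alpha_u}$. Only finitely many $q_{j,\alpha}$ are non-zero, so there are only finitely many polynomials of the form $\sum_{\alpha\in B}q_{j,\alpha}$, where $0\le j\le n$ and $B$ is any set of exponents. Let $Z$ be the set of real roots of the non-zero ones. This set is finite, and it was defined without reference to a potential.

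Now fix $\phi$ and put $m(t)=\mu_{t\phi}[v]\in[0,1]$. For $w=e^{t\phi}$ we have $w^\alpha=e^{t\,\alpha\cdot\phi}$. Collecting equal exponents gives finite sums
\[
D_j(e^{t\phi},\xi)=\sum_se^{st}\,Q_{j,s}(\xi),\qquad Q_{j,s}=\sum_{\alpha\,:\,\alpha\cdot\phi=s}q_{j,\alpha}.
\]
Choose the least $j$ for which some $Q_{j,s}$ is non-zero; it exists because $D_n=1$. For this $j$, choose the largest such $s$. Lemma \ref{key} gives $D_j(e^{t\phi},m(t))=0$ for all $t$, and hence
\[
Q_{j,s}(m(t))=-\sum_{s'<s}e^{(s'-s)t}\,Q_{j,s'}(m(t))\longrightarrow0\qquad(t\to\infty).
\]
Every accumulation point of $m(t)$ is thus a root of $Q_{j,s}$, and so lies in $Z$. Since $m$ is continuous, its accumulation points fill the interval $[\liminf m,\limsup m]$. An interval inside the finite set $Z$ is a single point.
\end{proof}

\section{The proof of Theorem A}

We use the cones $\cU_S$ of Proposition \ref{cones} and the sets of ergodic measures $\cM_S$. Write $\cM_S=\{\mu^1,\dots,\mu^p\}$, and let $V_1,\dots,V_p$ be the vertex sets of the corresponding components.

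Let $\mu$ be a ground state of $\phi\in\cU_S$. By Proposition \ref{ground}, it is a convex combination $\sum_ja_j\mu^j$. The sets $V_j$ are disjoint and cylinders are open and closed, so Theorem B gives
\begin{equation}\label{coeff}
a_j=\sum_{v\in V_j}\mu[v]=\sum_{v\in V_j}\lim_{t\to\infty}\mu_{t\phi}[v].
\end{equation}
The right side does not depend on the choice of $\mu$. Hence $\phi$ has only one ground state, and $\mu_{\infty,\phi}$ exists by compactness of $\cM$. It remains to list the cones in three groups.

\smallskip
(a) \emph{The cones with $|S|=1$.} Here $S=\{c\}$, the set $X_{H_S}$ is a $k$-elementary periodic orbit, and $\cM_S=\{\mu_c\}$. Thus $\mu_{\infty,\phi}=\mu_c$, and $\mu_c$ is the only maximizing measure by Lemma \ref{max}. These cones are open and have dense union by Proposition \ref{cones}.

\smallskip
(b) \emph{The cones with $|S|\ge2$ and $p=1$.} Here $\mu_{\infty,\phi}$ is the Parry measure of a single component $K$, and we must check that $X_K$ is not discrete. If it were, then it would be finite by compactness, and so a single periodic orbit by transitivity. The largest entropy of a component would then be zero, so every component would contribute to $\cM_S$. As $p=1$, this would force $H_S=K$ to be one cycle, contrary to $|S|\ge2$.

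\smallskip
(c) \emph{The cones with $p\ge2$.} The $\mu^j$ are Parry measures of equal entropy by construction, and $\mu_{\infty,\phi}=\sum_ja_j\mu^j$. By \eqref{coeff}, each $a_j$ is a sum of at most $n$ elements of the finite set $Z$, so it takes only finitely many values.

\smallskip
Every cone belongs to exactly one group, and the theorem follows. \qed

\appendix
\section{Examples}

In both examples $k=1$, $V=\{0,1,2\}$ and $v=0$. They are not needed for the proofs.

\begin{example}[Why $\eta$ is needed]
On the full shift, $M$ has eigenvalues $0$, $0$ and $\lambda=w_0+w_1+w_2$. Here $\chi(z)=z^2(z-\lambda)$ and $\chi_0(z)=z(z-w_1-w_2)$. Both $\chi'$ and $\chi_0$ vanish at $0$, so
\[
D=\eta^2\,(\eta+\lambda^2\xi-\lambda w_0).
\]
The resultant $D_0$ is identically zero, as is $D_1$. The first non-zero coefficient, $D_2=\lambda(\lambda\xi-w_0)$, has the expected root $\mu_\psi[0]=w_0/\lambda$.
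\end{example}

\begin{example}[Two competing fixed points]
Let $G$ have the edges $00$, $01$, $11$, $12$, $20$, and let $\phi=(0,0,-1)$. The maximizing cycles are the two loops, so $\phi$ falls under (c). For $w=e^{t\phi}$ we find
\[
\chi(z)=z(z-1)^2-e^{-t},\qquad \chi_0(z)=\chi_1(z)=z(z-1).
\]
Since $\lambda\to1$, the numerator and the denominator in \eqref{ratio} both tend to zero. Elimination gives
\[
D_0=-e^{-t}\,\xi(2\xi-1)^2+e^{-2t}(3\xi-1)^3,
\]
so $\mu_{t\phi}[0]$ tends to $0$ or $1/2$. As $\chi_0=\chi_1$, the two fixed points receive equal weight, and the limit is $1/2$.
\end{example}

\end{document}
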